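\documentclass[11pt]{amsart}
\usepackage[hmargin=30mm,vmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{addendum}[thm]{Addendum}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\bd}{\partial}
\newcommand{\se}{\subseteq}
\newcommand{\fhi}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Structure theory in arbitrary dimension]{Isometry groups of proper CAT(0) spaces:\\ structure theory in arbitrary dimension}
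\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\cat space, locally compact group, Tits boundary, amenable radical}

\begin{abstract}
Caprace and Monod decomposed the isometry group of a proper \cat space into simple Lie, Euclidean and totally disconnected factors, assuming that it fixes no point at infinity and that the Tits boundary is finite-dimensional. We prove this decomposition without any assumption on the dimension. Their results on normal subgroups persist if the dimension of balls grows subquadratically with the radius, and they fail for an explicit space in which it grows quadratically.
\end{abstract}

\maketitle

\section{Introduction}

The isometries of a proper \cat space $X$ form a locally compact group $\Isom(X)$. In the classical examples this group is built from simple Lie groups, groups of Euclidean motions, and totally disconnected groups such as those acting on trees and buildings. Caprace and Monod~\cite{CM09a} showed that this picture is general, provided that $\Isom(X)$ fixes no point at infinity and that the Tits boundary $\bd X$ has finite dimension. They also showed that the pieces are close to being simple: on an irreducible non-Euclidean factor, every non-trivial normal subgroup acts minimally and without fixed point at infinity.

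The hypothesis on fixed points cannot be omitted. The hypothesis on the dimension holds for cocompact spaces~\cite{Kle99}, but it excludes natural proper spaces such as Farley's cube complexes for Thompson's groups~\cite{Far08}. Its role is to make available a theorem of Balser and Lytchak~\cite{BL05}, which gives a canonical centre to convex subsets of $\bd X$ of radius at most $\pi/2$. The later developments known to us either keep this hypothesis or replace it by a bound on the large-scale dimension of $X$; see~\cite{CL10,DGLL15}. This paper determines what happens without it.

\begin{itemize}
\item[(I)] The decomposition of the isometry group holds in every dimension.
\item[(II)] The results on normal subgroups hold when the dimension of balls grows subquadratically, and this threshold is sharp.
\end{itemize}

The main statement is Theorem~\ref{thm:main}. We begin with its consequence for geodesically complete spaces, which is the easiest to formulate.

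\subsection{Spaces with extensible geodesics}

A group of isometries has \textbf{full limit set} if its orbits accumulate at every point of $\bd X$. The following splitting is obtained in \cite[Theorem~1.1]{CM09a} for cocompact spaces.

\begin{thm}\label{thm:complete}
Let $X$ be a proper geodesically complete \cat space. Suppose that $\Isom(X)$ has full limit set and fixes no point at infinity. Then all isometries preserve a splitting
$$X=M\times\RR^n\times Y,$$
in which $M$ is a symmetric space of non-compact type and $\Isom(Y)$ is totally disconnected. Every bounded subset of $Y$ has an open pointwise stabiliser in $\Isom(Y)$.
\end{thm}

A full limit set does not bound the dimension of $\bd X$. For an example, attach a flat $n$-torus to the half-line $[1,\infty)$ at each integer $n$ and take the universal cover.

\subsection{General case}

An action on $X$ is \textbf{minimal} if $X$ is the only non-empty closed convex invariant subset. If $\Isom(X)$ fixes no point at infinity, it acts minimally on a canonical closed convex subset $X'\se X$; see Section~\ref{sec:notation}.

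\topic{Group decompositions.} A topological group is \textbf{irreducible} if none of its open subgroups of finite index is a direct product of two non-trivial closed subgroups.

\begin{thm}\label{thm:main}
Let $X$ be any proper \cat space such that $\Isom(X)$ fixes no point of $\bd X$. Then $G=\Isom(X')$ contains an open characteristic subgroup of finite index of the form
\begin{equation}\label{eq:group}
G^*=S_1\times\cdots\times S_p\times\big(\RR^n\rtimes\OO(n)\big)\times D_1\times\cdots\times D_q\qquad(p,q,n\geq0).
\end{equation}
Each $S_i$ is an almost connected simple Lie group with trivial centre. Each $D_j$ is totally disconnected and irreducible, and has no non-trivial closed normal subgroup that is compact, or compactly generated and abelian. The direct factors of $G^*$ are exactly the subproducts of~\eqref{eq:group}.
\end{thm}

\begin{addendum}\label{add:space}
The space splits canonically as
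$$X'=X_1\times\cdots\times X_p\times\RR^n\times Y_1\times\cdots\times Y_q,$$
with irreducible factors $X_i$, $Y_j$ on which $S_i=\Isom(X_i)$ and $D_j=\Isom(Y_j)$ act minimally and without fixed point at infinity. The group $G/G^*$ permutes isometric factors.
\end{addendum}

For finite-dimensional $\bd X$, these are the decompositions of \cite[Theorem~1.6 and Addendum~1.8]{CM09a}. The uniqueness of the splitting of the \emph{space} is not new. After the work of Foertsch and Lytchak~\cite{FL08} in finite rank, Lytchak~\cite{Lyt26} recently proved a de Rham theorem for all proper metric spaces; we include a short argument for the case that we need. What is new is the identification of the factors of the \emph{group}.

\topic{Abelian normal subgroups.} That identification rests on the next theorem. For Hadamard manifolds and groups satisfying the duality condition, a statement of this kind goes back to Chen and Eberlein~\cite{CE80}.

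\begin{thm}\label{thm:abelian}
Let $X$ be a proper \cat space and let $G<\Isom(X)$ act minimally and without fixed point at infinity. Let $A<\Isom(X)$ be an abelian subgroup normalised by $G$. If the closure of $A$ is compactly generated, for instance if $A$ is connected or finitely generated, then $A$ consists of Clifford translations.
\end{thm}

\begin{cor}\label{cor:Lie}
If in addition $G$ is closed and $X\neq\RR$ is irreducible, then $G$ is totally disconnected or is an almost connected simple Lie group with trivial centre.
\end{cor}

\topic{Geometry of normal subgroups.} The remaining assertions of \cite[Theorem~1.6]{CM09a} concern the normal, and more generally the \textbf{ascending}, subgroups of $D_j$. The latter are the subgroups joined to the whole group by a well-ordered chain in which each term is normal in the next and limit terms are unions. We recover these assertions under a hypothesis that allows $\bd X$ to be infinite-dimensional, as it is in the example with tori above. Write $B(o,r)$ for the closed ball about a base point $o$.

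\begin{thm}\label{thm:slow}
Let $X\neq\RR$ be an irreducible proper \cat space such that
\begin{equation}\label{eq:slow}
\liminf_{r\to\infty}\ \frac{\dim B(o,r)}{r^2}=0,
\end{equation}
and let $G<\Isom(X)$ act minimally and without fixed point at infinity. Then every non-trivial ascending subgroup $N<G$ acts in the same way. Moreover, $N$ has trivial centraliser in $\Isom(X)$, it has no non-trivial amenable normal subgroup, and none of its subgroups of finite index is a non-trivial direct product.
\end{thm}

Condition~\eqref{eq:slow} passes to closed convex subsets. So if it holds for the space $X$ of Theorem~\ref{thm:main}, these conclusions apply to every $D_j$.

\topic{A lamplighter space.} All conclusions of Theorem~\ref{thm:slow} fail at quadratic growth, even for the full isometry group.

\begin{thm}\label{thm:example}
Let $T$ be the trivalent tree and $L$ the direct sum of copies of $\ZZ/2$ indexed by its edges. There is an irreducible proper \cat space $X$ with the following properties.
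\begin{enumerate}
\item $\Isom(X)=L\rtimes\Aut(T)$, and $L$ is discrete.
\item $\Isom(X)$ acts minimally and without fixed point at infinity.
\item $L$ does not act minimally, and it fixes a point at infinity.
\item $\dim B(o,r)\leq r^2+3$ for all $r$.
\end{enumerate}
\end{thm}

Here $D_1=\Isom(X)$ has an infinite abelian normal subgroup. Thus the clauses of \cite[Theorem~1.6]{CM09a} on amenable radicals, centralisers and irreducibility of normal subgroups are false for general proper spaces, and compact generation is needed in Theorem~\ref{thm:abelian}. After rescaling $X$, one sees that the value $0$ in~\eqref{eq:slow} cannot be replaced by any positive bound. The example is not geodesically complete, and we do not know whether a geodesically complete one exists.

\medskip
Our substitute for centres at infinity is Lemma~\ref{lem:escape}: if a group without fixed point at infinity almost preserves a nested family of convex sets, then the family recedes exponentially fast. Theorems~\ref{thm:abelian} and~\ref{thm:slow} are proved by producing families that recede more slowly.

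\section{Notation and preliminaries}\label{sec:notation}

Our reference for \cat geometry is~\cite{BH99}. Throughout, $X$ is a proper \cat space with base point $o$, and $b_\xi$ is the Busemann function of $\xi\in\bd X$ that vanishes at $o$. Diameters and radii in $\bd X$ refer to the Tits angle, which is lower semi-continuous for the compact cone topology. Dimension means geometric dimension~\cite{Kle99}; for a closed ball of $X$ it equals the topological dimension. A space is \textbf{irreducible} if it is neither a point nor a non-trivial product. A \textbf{minimal set} of a group is a minimal non-empty closed convex invariant subset.

We use the following known facts. None of them requires $\bd X$ to be finite-dimensional.

\begin{itemize}
\item[(F1)] There is a canonical splitting $X=\RR^n\times X_0$, where $X_0$ has no Euclidean factor, and $\Isom(X)=\Isom(\RR^n)\times\Isom(X_0)$. The Clifford translations, \emph{i.e.} the isometries of constant displacement, are the translations of $\RR^n$ \cite[II.6.15]{BH99}.

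\item[(F2)] Let $H<\Isom(X)$. If $H$ has a minimal set $Y$, the union of all its minimal sets is closed, convex and splits as $Y\times Y'$. If $H$ fixes no point at infinity, it has a canonical minimal set. If $H$ has no minimal set, the boundary $\Delta H$ of the closed convex hull of an orbit (which does not depend on the orbit) is non-empty and has intrinsic circumradius at most $\pi/2$ \cite[Proposition~4.1 and Theorem~4.3]{CM09a}.

\item[(F3)] If a product $H_1\times\cdots\times H_m$ acts minimally and without fixed point at infinity, then $X=W_1\times\cdots\times W_m$ equivariantly, with $H_i$ acting only on $W_i$ \cite[Corollary~10]{Mon06}.

\item[(F4)] An amenable group of isometries fixes a point at infinity or preserves a flat~\cite{AB98}.

\item[(F5)] In a \cat space of dimension at most $n$, a set of diameter $\delta$ has circumradius at most $\delta\sqrt{n/(2n+2)}$ \cite[Theorem~1.3]{CL10}.

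\item[(F6)] A compactly supported probability measure on $X$ has a barycentre, which lies in the closed convex hull of the support. The barycentre map is equivariant and $1$-Lipschitz for the $L^1$-Wasserstein distance \cite[\S\,6]{Stu03}.
\end{itemize}

\begin{lem}\label{lem:basic}
Let $G$ act minimally on $X$.
\begin{enumerate}
\item Continuous convex $G$-invariant functions are constant, and compact groups of isometries normalised by $G$ are trivial.
\item Let $h_\omega\geq0$ be convex functions on $X$, jointly continuous in $x$ and in a parameter $\omega$ ranging over a compact space with a finite measure of full support. If $\int h_\omega^2\,d\omega$ is $G$-invariant, then each $h_\omega$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider sublevel sets and fixed point sets. In (2) the integral is constant, so each $h_\omega^2$ is affine along geodesics. If $m$ is the midpoint of $x$ and $y$, this gives
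$$\tfrac12\big(h_\omega(x)^2+h_\omega(y)^2\big)=h_\omega(m)^2\leq\tfrac14\big(h_\omega(x)+h_\omega(y)\big)^2,$$
whence $h_\omega(x)=h_\omega(y)$.
\end{proof}

\section{Receding families of convex sets}

\subsection{Exponential escape}

Let $(Y_t)_{t\in\RR}$ be a decreasing family of closed convex subsets of $X$, which may be empty. We call it \textbf{almost invariant} under $G<\Isom(X)$ if for each $g\in G$ there is $c(g)\geq0$ such that $gY_t\se Y_{t-c(g)}$ for all $t$. We write $r(t)=d(o,Y_t)\in[0,\infty]$. The next lemma refines the projection argument used for invariant families in \cite[Remark~36]{Mon06}.

\begin{lem}\label{lem:escape}
If $G$ fixes no point at infinity and $(Y_t)$ is almost invariant, there is $k\geq1$ such that
$$r(t)\geq k\quad\Longrightarrow\quad r(t+k)\geq 2r(t).$$
In particular, $r(t)$ cannot both tend to infinity and be $O(t)$ as $t\to+\infty$.
\end{lem}

\begin{proof}
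Suppose not. For each integer $j\geq1$ there is $t$ with $r(t)\geq j^2$ and $r(t+j^2)<2r(t)$. Cutting $[t,t+j^2]$ into $j$ equal parts, we find $s_j$ with
$$j^2\leq r(s_j)<\infty,\qquad r(s_j+j)\leq 2^{1/j}r(s_j).$$
Let $p_j$ and $q_j$ be the projections of $o$ to $Y_{s_j+j}$ and $Y_{s_j}$. Fix $g\in G$. For $j\geq c(g)$, both $p_j$ and $gp_j$ lie in $Y_{s_j}$, within distance $2^{1/j}r(s_j)+d(o,go)$ of $o$. Every $y\in Y_{s_j}$ satisfies
$$d(q_j,y)^2\leq d(o,y)^2-r(s_j)^2.$$
It follows that $d(p_j,gp_j)/d(o,p_j)\to0$. By convexity of the metric, any accumulation point of $(p_j)$ in $\bd X$ is fixed by $g$. Such a point exists and is independent of $g$, a contradiction.
\end{proof}

\subsection{Subgroups of finite index}

The following is a simple case of the geometric Borel density theorem of~\cite{CM09b}. We prove it to make plain that no bound on the dimension is involved.

\begin{lem}\label{lem:finite}
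Let $G$ act minimally on $X$ and let $H<G$ have finite index. Then $H$ acts minimally. If $X$ has no Euclidean factor and $G$ fixes no point at infinity, then $H$ fixes none either.
\end{lem}

\begin{proof}
If $Y\neq\varnothing$ is closed, convex and $H$-invariant, then $\sum_{g\in G/H}d(\cdot,gY)^2$ is $G$-invariant. By Lemma~\ref{lem:basic}, $d(\cdot,Y)$ is constant, so $Y=X$.

Suppose that $H$ fixes $\xi\in\bd X$, and put $f=\sum_{\eta\in G\xi}b_\eta$. For $g\in G$, the function $f\circ g-f$ is a constant $\chi(g)$. If $\chi\neq0$, the sets $Y_t=\{f\leq-t\}$ are almost invariant, $r(t)\to\infty$, and the orbit of $o$ under an element with $\chi(g)<0$ shows that $r(t)=O(t)$. This contradicts Lemma~\ref{lem:escape}. So $f$ is invariant, hence constant, and $b_\xi$ is affine.

The first variation formula now gives $\angle_x(y,\xi)+\angle_y(x,\xi)=\pi$ for all $x\neq y$. The ideal triangle $(x,y,\xi)$ is therefore flat \cite[II.9.3]{BH99}. Hence the map that moves each point by one unit towards $\xi$ preserves distances. Its image is closed, convex and $H$-invariant, so it is onto. It is thus a non-trivial Clifford translation, contrary to (F1).
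\end{proof}

\subsection{Boundary subsets of small diameter}

Caprace and Lytchak~\cite{CL10} used (F5) to find points at infinity in spaces of bounded dimension. Lemma~\ref{lem:escape} allows us to use it when the dimension grows.

\begin{prop}\label{prop:quadratic}
Suppose that $G<\Isom(X)$ fixes no point at infinity and preserves a non-empty set $C\se\bd X$ of diameter at most $\pi/2$. Then there is $c>0$ such that $\dim B(o,R)\geq cR^2$ for all large $R$.
\end{prop}

\begin{proof}
The function $f=\sup_{\xi\in C}b_\xi$ is convex and $1$-Lipschitz, and $f(gx)\leq f(x)+d(o,go)$ for $g\in G$. So the sets $Y_t=\{f\leq-t\}$ are almost invariant. Let $k$ be given by Lemma~\ref{lem:escape}, let $R\geq4k$, and assume that $n=\dim B(o,R)$ is finite.

We claim that for each $x\in B(o,R/2)$ there are $z\in X$ and $s\in[\frac1{2n+2},1]$ with
\begin{equation}\label{eq:descent}
f(z)\leq f(x)-s,\qquad d(x,z)\leq 2\sqrt{n+1}\;s.
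\end{equation}
For $\xi\in C$, let $y_\xi$ be the point at distance $1$ from $x$ on the ray to $\xi$. These points lie in $B(o,R)$, and their mutual distances are at most $\sqrt2$ by \cite[II.9.8]{BH99}. Let $z$ be their circumcentre and $\rho$ their circumradius, and put $s=1-\rho$. By (F5) we have $1-\rho^2\geq1/(n+1)$, so $s\geq1/(2n+2)$. Next,
$$b_\xi(z)\leq b_\xi(y_\xi)+\rho=b_\xi(x)-s\qquad(\xi\in C).$$
Finally, uniform convexity of the squared distance gives $\rho^2+d(x,z)^2\leq\sup_\xi d(x,y_\xi)^2=1$. Hence $d(x,z)^2\leq2s\leq4(n+1)s^2$, which proves the claim.

Let $x_0$ minimise $f$ on $B(o,R/4)$ and put $t=-f(x_0)$. By~\eqref{eq:descent}, this is not a global minimum. By convexity it is attained only on the boundary sphere, so $r(t)=R/4\geq k$.

Suppose that $2\sqrt{n+1}\,(k+1)<R/4$. Starting at $x_0$, apply~\eqref{eq:descent} repeatedly until the sum of the numbers $s$ first reaches $k$. That sum is then at most $k+1$, so the total distance travelled is less than $R/4$ and all steps are legitimate. We obtain $r(t+k)<R/2=2r(t)$, contrary to the choice of $k$. Therefore $n+1\geq R^2/(64(k+1)^2)$.
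\end{proof}

\section{Normal subgroups}

\subsection{Abelian normal subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
\emph{Reductions.} It suffices to show that $A$ acts trivially on the factor $X_0$ of (F1). Indeed, $A$ is then an abelian group of isometries of $\RR^n$. The sets of minimal displacement of its elements intersect in a non-empty $G$-invariant affine subspace, which must be all of $\RR^n$.

The closure of the image of $A$ in $\Isom(X_0)$ is again compactly generated. We may thus assume that $X$ has no Euclidean factor and that $A$ is closed and non-trivial, and we seek a contradiction.

The maximal compact subgroup of $A$ is trivial by Lemma~\ref{lem:basic}. So $A\cong\RR^a\times\ZZ^b$, and we write it additively. If $a>0$, replace $A$ by a minimal non-zero $G$-invariant subspace of $\RR^a$. If $a=0$, replace it by its intersection with a minimal non-zero $G$-invariant subspace of $\QQ^b$. In both cases $A$ is a closed cocompact subgroup of a real vector space $V$, and conjugation extends to a semisimple representation $\ro$ of $G$ on $V$.

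Decompose $V$ into irreducible summands. Let $U$ be the sum of those on which $\ro(G)$ is bounded and $W$ the sum of the others. We write $v=v_U+v_W$ and choose a Euclidean norm on $V$ that is $G$-invariant on $U$.

If $W=0$, then $G$ preserves the Haar measure of $A$ and each ball $\{a\in A:|a|\leq R\}$. Apply Lemma~\ref{lem:basic}(2) to the displacement functions $x\mapsto d(ax,x)$, with $a$ in a large ball. We find a non-trivial Clifford translation, contrary to (F1). So $W\neq0$.

\medskip
\emph{Distortion.} We claim that there is a constant $C$ with
\begin{equation}\label{eq:log}
d(ao,o)\leq C\big(\log(2+|a_W|)+|a_U|\big)\qquad(a\in A).
\end{equation}
The argument is the familiar one for exponential distortion; compare~\cite{LMR00}. Choose $R_0$ such that $A$ meets every ball of radius $R_0$ in $V$, and put
$$\ell(v)=\sup\{d(ao,o):a\in A,\ |a-v|\leq R_0\}.$$
This function is bounded on bounded sets. There are constants $C_0$ and $C_g$, for $g\in G$, such that
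$$\ell(v+w)\leq\ell(v)+\ell(w)+C_0,\qquad \ell(\ro(g)v)\leq\ell(v)+C_g\qquad(v,w\in V).$$
Hence the vectors $v$ with $\ell(\lambda v)=O(\log|\lambda|)$ as $|\lambda|\to\infty$ form a $G$-invariant subspace $V_0$.

Let $W'$ be an irreducible summand of $W$. The algebra spanned by $G$ in $\mathrm{End}(W')$ is simple, so its trace form is non-degenerate. If all eigenvalues of all elements of $G$ on $W'$ had modulus one, the traces would be bounded, and so would be the image of $G$. Thus there are $g\in G$ and $0\neq v\in W'$ such that $\ro(g)^jv\to0$ exponentially fast as $j\to+\infty$. We can then write $\lambda v=\ro(g)^{-j}v'$ with $v'$ bounded and $j=O(\log|\lambda|)$. So $v\in V_0$, and hence $W'\se V_0$.

Therefore $W\se V_0$. Since $\ell$ grows at most linearly on $U$, expansion in a basis gives~\eqref{eq:log}.

\medskip
\emph{Averaging.} For $t\geq1$, consider the norm $N(v)=e^{-t}|v_W|+|v_U|/t$ on $V$. Let $m$ be a Haar measure of $A$, and let $\mu$ be the probability measure on $A$ whose density is proportional to $\max(0,1-N)$. Let $z_t$ be the barycentre of the image of $\mu$ under $a\mapsto ao$. The constants $C_1,C_2,M$ below do not depend on $t$.

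By~\eqref{eq:log}, we have $d(ao,o)\leq C_1t$ whenever $N(a)\leq2$. In particular
\begin{equation}\label{eq:near}
d(o,z_t)\leq C_1t.
\end{equation}
A maximal subset of $A\cap\{N\leq2\}$ with mutual $N$-distances greater than $1/2$ has at most $9^{\dim V}$ elements, by comparison of volumes in $V$. Hence $m\{N\leq2\}\leq9^{\dim V}m\{N\leq1/2\}$. For $a\in A$ with $N(a)\leq1$, it follows that
$$\|a_*\mu-\mu\|_1\leq\frac{N(a)\,m\{N\leq2\}}{\frac12m\{N\leq1/2\}}\leq2\cdot9^{\dim V}N(a).$$
Both measures are supported in $\{N\leq2\}$, so (F6) gives $d(az_t,z_t)\leq C_1t\,\|a_*\mu-\mu\|_1$. If instead $N(a)>1$, we use $|a_W|\leq e^tN(a)$ and $|a_U|\leq tN(a)$ in~\eqref{eq:log} to get
$$d(az_t,z_t)\leq d(ao,o)+2C_1t\leq C_2\,tN(a).$$
So there is $M$ such that, for all $a\in A$ and $t\geq1$,
\begin{equation}\label{eq:small}
d(az_t,z_t)\leq M\,tN(a)\leq M\big(e^{-t/2}|a_W|+|a_U|\big).
\end{equation}

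\medskip
\emph{Conclusion.} For $t\in\RR$, define
$$Y_t=\big\{x\in X:\ d(ax,x)\leq M\big(e^{-t/2}|a_W|+|a_U|\big)\text{ for all }a\in A\big\}.$$
These sets are closed, convex and decreasing. They are almost invariant, because $\ro(g)$ is isometric on $U$ and distorts the norm of $W$ by a bounded factor. By~\eqref{eq:near} and~\eqref{eq:small}, $r(t)\leq C_1t$ for $t\geq1$.

As $W\neq0$ and $A$ is cocompact in $V$, some sequence $a_j\to\infty$ in $A$ has bounded $U$-components. For $x\in\bigcap_tY_t$, the distances $d(a_jx,x)$ would be bounded. This is impossible since the closed group $A$ acts properly. So the intersection is empty and $r(t)\to\infty$, which contradicts Lemma~\ref{lem:escape}.
\end{proof}

\subsection{The identity component}

\begin{proof}[Proof of Corollary~\ref{cor:Lie}]
By the solution of Hilbert's fifth problem~\cite{MZ55}, the identity component $G^\circ$ has a largest compact normal subgroup, and the quotient is a Lie group. This subgroup is normalised by $G$, hence trivial. So $G^\circ$ is a Lie group.

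The space $X$ has no non-trivial Clifford translation. If the soluble radical of $G^\circ$ were non-trivial, the last non-trivial term of its derived series would contradict Theorem~\ref{thm:abelian}. So $G^\circ$ is semisimple. Its centre is finitely generated, hence trivial by the same theorem. Thus $G^\circ=S_1\times\cdots\times S_m$ with each $S_i$ simple and centre-free.

Let $Z$ be the centraliser of $G^\circ$ in $G$. Since $G^\circ$ has finite outer automorphism group, $S_1\times\cdots\times S_m\times Z$ has finite index in $G$. By Lemma~\ref{lem:finite}, (F3) and the irreducibility of $X$, at most one of these factors is non-trivial. Either $m=0$, or $m=1$ and $Z=1$.
\end{proof}

\subsection{Subquadratic growth of the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Suppose first that $N$ is normal in $G$. If $N$ had no minimal set, then by (F2), compactness and semi-continuity, the set
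$$C=\{\xi\in\Delta N:\ \angle_{\mathrm T}(\xi,\eta)\leq\pi/2\text{ for all }\eta\in\Delta N\}$$
would be non-empty. It is $G$-invariant and has diameter at most $\pi/2$, which Proposition~\ref{prop:quadratic} and~\eqref{eq:slow} forbid. So $N$ has a minimal set $Y$. From here on the reasoning is that of \cite[\S\,4]{CM09a}, which we recall.

The union of the minimal sets is $G$-invariant, so $X=Y\times Y'$ by (F2). If $Y$ were a point, $N$ would be trivial. Hence $Y=X$. An isometry centralising $N$ has an $N$-invariant displacement function, so it is a Clifford translation and is trivial. In particular $[N,N]$ is a non-trivial normal subgroup of $G$, and it also acts minimally. It follows that $N$ fixes no point at infinity, for $[N,N]$ would preserve the horoballs centred there.

For ascending $N$, we prove minimality and the absence of fixed points at infinity by induction on the length $\vartheta$ of a chain $(N_\alpha)$ from $N$ to $G$. The successor step follows from the normal case. If $\vartheta$ is a limit ordinal, compactness of $\bd X$ yields $\alpha<\vartheta$ such that $N_\alpha$ fixes no point at infinity. An ascending subgroup with this property of a group acting minimally on any proper \cat space still acts minimally \cite[Proposition~4.4]{CM09a}. So the induction hypothesis applies to $N<N_\alpha$.

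The centraliser of $N$ is trivial as before. A non-trivial amenable normal subgroup of $N$ would act minimally and without fixed point at infinity, so $X$ would be flat by (F4), which it is not. The last assertion follows from Lemma~\ref{lem:finite} and (F3).
\end{proof}

\section{Algebraic and geometric product decompositions}

\subsection{Decomposition of the space}

The next lemma is a special case of Lytchak's refinement theorem~\cite{Lyt26}. In the \cat setting it has a short proof, based on the quadrilateral defect studied by Berg and Nikolaev~\cite{BN08}.

\begin{lem}\label{lem:refine}
If $X$ has no Euclidean factor, any two splittings $X=A\times B=C\times D$ have a common refinement.
\end{lem}

\begin{proof}
For a quadruple $(x,y,z,w)$, put
$$\delta=d(x,y)^2+d(z,w)^2+d(x,z)^2+d(y,w)^2-d(x,w)^2-d(y,z)^2.$$
By Reshetnyak's comparison \cite[Proposition~2.4]{Stu03}, $\delta$ is at least $(d(x,y)-d(z,w))^2$ and at least $(d(x,z)-d(y,w))^2$. Two applications of the Bruhat--Tits inequality show that $\delta$ is also at least four times the squared distance between the midpoints of $[x,w]$ and $[y,z]$.

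Call the quadruple a \emph{parallelogram} if $\delta=0$. Its opposite sides are then equal, and its diagonals share their midpoint. Examples are $(x,y,x,y)$ and $(x,x,z,z)$. Since $\delta$ is additive, a quadruple in a product is a parallelogram if and only if both its components are.

Write $u*w$ for the point having the $C$-coordinate of $u$ and the $D$-coordinate of $w$. Fix $b,b'\in B$ and set $u_a=(a,b)$, $w_a=(a,b')$ for $a\in A$. Let $\theta a$ and $\theta'a$ be the $A$-coordinates of $u_a*w_a$ and $w_a*u_a$. The quadruple $(u_a,w_a,u_{a'},w_{a'})$ is a parallelogram. Looking at components in $C$ and $D$, we see that so are
$$(u_a,\ u_a*w_a,\ u_{a'},\ u_{a'}*w_{a'})\qquad\text{and}\qquad(u_a,\ u_a*w_a,\ w_a*u_a,\ w_a).$$
Their $A$-components are $(a,\theta a,a',\theta a')$ and $(a,\theta a,\theta'a,a)$.

The first shows that $\theta$ preserves distances and has constant displacement. The second shows that $a$ is the midpoint of $[\theta a,\theta'a]$. Taking $a'=\theta'a$ in the first, we find that $a$ is also the midpoint of $[a,\theta\theta'a]$. So $\theta\theta'a=a$, and $\theta$ is onto. Thus $\theta$ is a Clifford translation of $A$, and therefore the identity.

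Each fibre $\{a\}\times B$ is thus stable under $*$, so it is the product of its projections to $C$ and $D$. The resulting splitting $B=B_C\times B_D$ does not depend on $a$, because the $C$- and $D$-components of $(u_a,w_a,u_{a'},w_{a'})$ are parallelograms. Likewise $A=A_C\times A_D$. The $C$-coordinate of a point depends only on its coordinates in $A_C\times B_C$, and similarly for $D$. Hence $C=A_C\times B_C$ and $D=A_D\times B_D$.
\end{proof}

\begin{prop}\label{prop:deRham}
If $X$ has no Euclidean factor and $\Isom(X)$ acts minimally, then $X$ is a finite product of unbounded irreducible spaces. This splitting is unique up to the order of the factors.
\end{prop}

\begin{proof}
In a factor of diameter greater than $2$, the coordinate of $o$ can be moved by one unit. Different factors of a splitting give points of $B(o,1)$ at mutual distance $\sqrt2$. So the number of such factors in a splitting is bounded.

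Choose a bounded factor $K_0$, possibly a point, that splits into as many factors of diameter greater than $2$ as possible. By Lemma~\ref{lem:refine}, every bounded factor $K$ satisfies $\diam(K)^2\leq\diam(K_0)^2+4$. Let $Y_K$ be the set of points whose $K$-coordinate is the circumcentre of $K$. Any two bounded factors are factors of a third, so these closed convex sets form a filtering family. They all meet a fixed ball. Their intersection is thus non-empty, and it is invariant under $\Isom(X)$. It is therefore $X$, which means that every bounded factor is a point.

Hence there is a splitting with the largest possible number of non-trivial factors, and these are irreducible. Uniqueness follows from Lemma~\ref{lem:refine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Addendum~\ref{add:space}}

Write $X'=\RR^n\times X_0$ and $G=E\times G_0$, where $E=\Isom(\RR^n)$ and $G_0=\Isom(X_0)$. The group $G_0$ acts minimally and without fixed point at infinity. Let $X_0=Z_1\times\cdots\times Z_m$ be the splitting of Proposition~\ref{prop:deRham}. Isometries permute its factors, so
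$$G_0^*=\Isom(Z_1)\times\cdots\times\Isom(Z_m)$$
is open of finite index in $G_0$. Put $G^*=E\times G_0^*$. By Lemma~\ref{lem:finite}, each $\Isom(Z_i)$ acts on $Z_i$ minimally and without fixed point at infinity.

Corollary~\ref{cor:Lie} sorts the groups $\Isom(Z_i)$ into the $S_i$ and the $D_j$. The assertion on normal subgroups of $D_j$ follows from Lemma~\ref{lem:basic} and Theorem~\ref{thm:abelian}. The irreducibility of $D_j$ follows from Lemma~\ref{lem:finite} and (F3).

Let $G^*=H_1\times H_2$. By (F3), there is a corresponding splitting $X'=W_1\times W_2$. The Euclidean factors of $W_1$ and $W_2$ split $\RR^n$ invariantly under $\OO(n)$, so one of them is trivial. Their complements split $X_0$, so they are products of some of the $Z_i$. Each $H_i$ is thus contained in the subproduct of~\eqref{eq:group} that corresponds to $W_i$. Equality holds since $H_1H_2=G^*$.

It remains to see that $G^*$ is characteristic. By Theorem~\ref{thm:abelian}, the translation group $\RR^n$ is the largest connected abelian normal subgroup of $G$. The largest compact normal subgroup of $G/\RR^n=\OO(n)\times G_0$ is $\OO(n)$. So $E$ is characteristic, and so is its centraliser $G_0$. Let $\alpha$ be an automorphism of $G_0$. By Lemma~\ref{lem:finite} and (F3), the product $\alpha(G_0^*)=\prod_i\alpha(\Isom(Z_i))$ acts componentwise on a splitting of $X_0$ into $m$ non-trivial factors. These must be the $Z_i$, whence $\alpha(G_0^*)\se G_0^*$.\qed

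\subsection{Lie factors with full limit set}

For finite-dimensional $\bd X$, the next statement is contained in \cite[Theorem~7.4]{CM09a}. We follow the outline of that proof, using (F4) in place of centres at infinity.

\begin{prop}\label{prop:cocompact}
Let $S<\Isom(X)$ be a closed connected simple Lie group with trivial centre. If $S$ has full limit set and fixes no point at infinity, then it acts cocompactly.
\end{prop}

\begin{proof}
We may assume that $S$ is non-compact. Take a Cartan decomposition $S=KA^+K$, where $A^+$ is a closed Weyl chamber of $A=\exp\mathfrak a$, and assume that $K$ fixes $o$. Every $\xi\in\bd X$ has the form $k\cdot\lim a_jo$ with $k\in K$ and $a_j\in A^+$. After extraction, each simple root is bounded or tends to infinity along $\log a_j$, and at least one tends to infinity. So $a_j^{-1}ua_j\to1$ for all $u$ in the unipotent radical of some proper parabolic subgroup. Such $u$ fix $\lim a_jo$. Hence the stabiliser of $\xi$ contains the unipotent radical of a proper parabolic subgroup.

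Suppose that the normaliser $H$ of $A$ fixes $\xi$, and let $\mathfrak h$ be the Lie algebra of the stabiliser of $\xi$. In a suitable flag manifold, the parabolic subgroups whose nilradical lies in $\mathfrak h$ form a non-empty closed $H$-invariant set. By the Bruhat decomposition, this set contains an $A$-fixed point. So for some non-zero $v\in\mathfrak a$, the algebra $\mathfrak h$ contains the root spaces of all roots that are positive on $v$. The same holds for the Weyl translates of $v$. These span $\mathfrak a$ and sum to zero, so every root is positive on one of them. Thus $\mathfrak h$ contains all root spaces and $S$ fixes $\xi$, a contradiction.

Since $H$ is amenable, it preserves a flat by (F4). On a minimal $A$-invariant affine subspace $F$ of that flat, the connected abelian group $A$ acts transitively by translations. The first paragraph now gives $\bd X=K\,\bd F$.

If the action is not cocompact, there are points $x_j$ with $d(x_j,o)=d(x_j,So)\to\infty$. At a limit point $\xi$ of this sequence, we have $b_\xi\geq0$ on the orbit $So$. But $\xi$ is the endpoint of a ray in some $kF$. This ray stays at bounded distance from $So$, and $b_\xi$ tends to $-\infty$ along it, a contradiction.
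\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
On a geodesically complete space, a group with full limit set acts minimally \cite[Lemma~3.13]{CM09a}. So $X'=X$ in Addendum~\ref{add:space}, and all factors are geodesically complete. The identity component of $S_i$ has full limit set in $\bd X_i$, and it fixes no point there by Lemma~\ref{lem:finite}. By Proposition~\ref{prop:cocompact}, it acts cocompactly on $X_i$. The cocompact case of the theorem \cite[Theorem~1.1]{CM09a} then shows that the irreducible space $X_i$ is symmetric.

Put $M=\prod X_i$ and $Y=\prod Y_j$. The group $\Isom(Y)$ is totally disconnected and acts minimally on the geodesically complete space $Y$. For such groups, the last assertion is \cite[Theorem~6.1]{CM09a}.
\end{proof}

\section{A lamplighter space}

We now prove Theorem~\ref{thm:example}. A point of our space will be a subtree of $T$ together with the state of the lamps outside that subtree. This idea comes from Genevois' spaces of wreaths~\cite{Gen17}, which give a geometric form to the wall structures of Cornulier, Stalder and Valette~\cite{CSV12}. We modify it so that the action becomes minimal and the full isometry group can be computed. Farley's actions of Thompson's groups without fixed point at infinity~\cite{Far08} suggested that such an example should exist.

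\subsection{Construction}

Give the edges of $T$ length one. A \textbf{subtree} is any non-empty compact connected subset of $T$. It is \textbf{simplicial} if it is a vertex or a union of edges. Let $\Sigma$ be the set of subtrees, and let $S\vee S'$ be the smallest subtree containing $S$ and $S'$.

For an oriented edge $e$, let $h_e\colon T\to[0,1]$ be the projection to $e$ followed by its increasing parametrisation. Put $x_e(S)=\max_Sh_e$. These coordinates determine $S$, and two subtrees differ in only finitely many of them. So $\Sigma$ is a subset of an affine Hilbert space. It is the union of convex polytopes of two kinds, which we call \textbf{cells}.

\begin{itemize}
\item[---] For a simplicial subtree $F$ with $j$ edges, $Q(F)$ consists of the subtrees lying between $F$ and its closed $1$-neighbourhood. This is a unit cube of dimension $j+3$. Its coordinates are the lengths $x_e$ of the \textbf{legs} along the edges $e$ that leave $F$.
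\item[---] For an edge $e$, $\Delta(e)$ consists of the subtrees contained in $e$. This is the right isosceles triangle $\{x_e,x_{\bar e}\leq1\leq x_e+x_{\bar e}\}$, where $\bar e$ is the opposite orientation. Its hypotenuse consists of the one-point subtrees.
\end{itemize}

We give $\Sigma$ the induced length metric. Straight segments in cells are geodesics. We have
\begin{equation}\label{eq:minmax}
x_e(S\vee F)=\max\big(x_e(S),x_e(F)\big),\qquad x_e(S\cap F)=\min\big(x_e(S),x_e(F)\big),
\end{equation}
the latter whenever $S$ meets $F$. Hence joining with a fixed subtree, or intersecting with it, does not increase the length of paths.

We identify an edge with the corresponding generator of $L$, and write $L_S$ for the finite subgroup generated by the edges contained in $S$. Define
$$X=(L\times\Sigma)/\!\sim,\qquad\text{where }(\fhi,S)\sim(\psi,S)\text{ if }\fhi-\psi\in L_S.$$
This is a piecewise Euclidean complex, on which $L\rtimes\Aut(T)$ acts faithfully by isometries. Its cells are the images of those of $\Sigma$ in the \textbf{sheets} $\{\fhi\}\times\Sigma$; we write $Q(\fhi,F)$ for the image of $Q(F)$. The projection $X\to\Sigma$ is $1$-Lipschitz, so each sheet is isometric to $\Sigma$. Fix a vertex $v_0$ and put $o=(0,\{v_0\})$.

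\begin{lem}\label{lem:cat}
The space $X$ is proper and \cat, and $\dim B(o,r)\leq r^2+3$.
\end{lem}

\begin{proof}
Let $(\fhi,S)\in B(o,r)$. Each edge contained in $S\vee\{v_0\}$, oriented away from $v_0$, has $x_e(S)=1$ and $x_e(\{v_0\})=0$. So there are at most $r^2$ such edges, and every cell containing $S$ has dimension at most $r^2+3$. Moreover, a path of length at most $r$ from $o$ involves only subtrees of a fixed finite simplicial subtree $F$, so $\fhi$ can be taken in $L_F$. Thus balls are contained in finitely many cells, and $X$ is proper.

For the \cat condition we use two facts. Gluing two complete \cat spaces along a closed convex subset gives a \cat space in which both are convex \cite[II.11.1]{BH99}. The image of a $1$-Lipschitz retraction of a \cat space is closed and convex.

Let $\Sigma(F)$ be the complex of subtrees of a simplicial subtree $F$. Suppose that it is \cat, and let $e$ be an edge leaving $F$ at a vertex $v$. The set $Z=\{S\in\Sigma(F):v\in S\}$ is the image of the retraction $S\mapsto S\vee\{v\}$, so it is convex by~\eqref{eq:minmax}. We obtain $\Sigma(F\cup e)$ by gluing $Z\times[0,1]$ to $\Sigma(F)$ along $Z\times\{0\}$, and then gluing $\Delta(e)$ along one of its short sides. By induction all $\Sigma(F)$ are \cat, and so is their increasing union $\Sigma$.

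Enumerate the edges as $e_1,e_2,\dots$, and let $X_j$ be the union of the sheets indexed by $\langle e_1,\dots,e_j\rangle$. Then $X_{j+1}$ is the double of $X_j$ along $\{(\fhi,S):e_{j+1}\se S\}$. This set is the image of the $1$-Lipschitz retraction $(\fhi,S)\mapsto(\fhi,S\vee e_{j+1})$. Hence all $X_j$ are \cat, and so is $X$.
\end{proof}

\subsection{Minimality}

For $\fhi\in L$, let $T_\fhi=\{(\fhi,\{p\}):p\in T\}$. These trees are the connected components of the union of all hypotenuses.

If $v$ is a vertex of $T$, the point $(\fhi,\{v\})$ lies in one $3$-cube and three triangles. Its space of directions is a spherical triangle with all sides $\pi/2$, to each corner of which is attached an arc of length $\pi/4$. The free ends of the arcs are the directions of $T_\fhi$. They are at mutual distance $\pi$, so $T_\fhi$ is convex. The centre of the spherical triangle is at distance
\begin{equation}\label{eq:angle}
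\arccos(1/\sqrt3)+\pi/4>\pi/2
\end{equation}
from each of them.

\begin{lem}\label{lem:minimal}
The group $L\rtimes\Aut(T)$ acts minimally and without fixed point at infinity.
\end{lem}

\begin{proof}
We first claim that every non-empty closed convex $\Aut(T)$-invariant set $Y$ contains $T_0$. On $T_0$ the function $d(\cdot,Y)$ is convex and bounded, hence constant. Suppose that the constant is positive. Let $x\neq o$ be a point of $T_0$, and let $o',x'$ be the projections of $o,x$ to $Y$. Then $o,x$ are the projections of $o',x'$ to $T_0$. So all four angles of the quadrilateral $(o,x,x',o')$ are at least $\pi/2$, and therefore equal to $\pi/2$ \cite[II.2.11]{BH99}. But $[o,o']$ is fixed by the stabiliser of $v_0$, so its direction at $o$ is the centre of the spherical triangle. This contradicts~\eqref{eq:angle} and proves the claim.

The group $\Aut(T)$ is generated by elements fixing points of $T_0$. If it fixed $\xi\in\bd X$, it would preserve every horoball centred at $\xi$. All these horoballs would contain $T_0$, which is absurd.

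Now let $Y\neq\varnothing$ be closed, convex and invariant under $L\rtimes\Aut(T)$. It contains every $T_\fhi$. Let $F$ be a simplicial subtree and $v$ a vertex of $F$, and put $x=(\fhi,\{v\})$ and $z=(\fhi,F)$. The fixed point set of $L_F$ is
$$X^F=\{(\psi,S):F\se S\}.$$
The $1$-Lipschitz map $(\psi,S)\mapsto(\fhi,(S\vee\{v\})\cap F)$ fixes $x$ and sends $X^F$ to $z$. So $z$ is the point of $X^F$ nearest to $x$. The projection to $Y$ is $1$-Lipschitz, fixes $x$ and commutes with $L_F$. It thus sends $z$ to a point of $X^F$ that is no farther from $x$, whence $z\in Y$. Therefore $Y$ contains the vertices of all cells, and $Y=X$.
\end{proof}

\subsection{The full isometry group}

Call a point \textbf{regular} if it has a neighbourhood isometric to an open subset of a Euclidean space.

\begin{lem}\label{lem:cells}
The connected components of the set of regular points are the interiors of the cells. A cube of dimension $\dim Q(\fhi,F)+1$ contains a facet of $Q(\fhi,F)$ if and only if it is $Q(\fhi,F\cup e)$ for an edge $e$ leaving $F$.
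\end{lem}

\begin{proof}
Consider $S\in Q(F)$ all of whose legs have length in $(0,1)$, except possibly the leg along one edge $e$. Then $S$ lies in no triangle. If $S\in Q(F')$, then $F'\se S$, and $F'$ contains each vertex carrying a leg of length in $(0,1)$. This includes every extremity of $F$, so $F'\supseteq F$.

If $x_e(S)<1$, it follows that $(\fhi,S)$ lies in the single cell $Q(\fhi,F)$. If $x_e(S)=1$, it lies exactly in $Q(\fhi,F)$, $Q(\fhi+e,F)$ and $Q(\fhi,F\cup e)$. This proves the second assertion.

The interior points of a triangle and of its hypotenuse lie in no other cell. The interior points of its short sides lie also in a $3$-cube.

Thus the interiors of cells are open and regular. An interior point of a facet is either a boundary point of the only cell containing it, or lies in cells of different dimensions. In neither case is it regular. Such points are dense in the boundary of each cell, and the regular set is open.
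\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:example}]
In a product of \cat spaces, the regular set is the product of the regular sets of the factors. If $X$ were reducible, an open triangle would thus be a product of two intervals. So $X$ is irreducible.

Let $g\in\Isom(X)$. By Lemma~\ref{lem:cells} it permutes the cells, hence the triangles, their hypotenuses and the trees $T_\fhi$. So there are a permutation $\sigma$ of $L$ and elements $g_\fhi\in\Aut(T)$ with
$$g(\fhi,\{p\})=(\sigma\fhi,\{g_\fhi p\})\qquad(p\in T).$$
In particular $gQ(\fhi,\{v\})=Q(\sigma\fhi,\{g_\fhi v\})$ for every vertex $v$.

The relation in the second assertion of Lemma~\ref{lem:cells} generates a $g$-invariant order on the cubes. The cubes above $Q(\fhi,F)$ are the $Q(\fhi,F')$ with $F'\supseteq F$. So $Q(\fhi,F)$ is the least upper bound of the cubes $Q(\fhi,\{v\})$, where $v$ ranges over the vertices of $F$. It follows that
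\begin{equation}\label{eq:cubes}
gQ(\fhi,F)=Q(\sigma\fhi,g_\fhi F).
\end{equation}

Given $\fhi$ and $\psi$, we have $Q(\fhi,F)=Q(\psi,F)$ for all $F$ containing some fixed simplicial subtree $F_0$. For these $F$, equation~\eqref{eq:cubes} gives $g_\fhi F=g_\psi F$. Each vertex outside $F_0$ is the only vertex by which two such subtrees differ. So $g_\fhi$ and $g_\psi$ agree outside $F_0$, and are therefore equal.

After composing $g$ with an element of $L\rtimes\Aut(T)$, we may thus assume that all $g_\fhi$ are trivial and that $\sigma(0)=0$. Taking $F=e$ in~\eqref{eq:cubes} yields $\sigma(\fhi+e)=\sigma(\fhi)+e$, so $\sigma$ is the identity. Now $g$ fixes every $T_\fhi$ pointwise. The closed convex hull of these trees is $X$ by Lemma~\ref{lem:minimal}, so $g=1$. The group $L$ is discrete because each ball contains only finitely many of the points $(\fhi,\{v_0\})$. This proves (1).

Assertions (2) and (4) are Lemmas~\ref{lem:minimal} and~\ref{lem:cat}. For (3), the sets $X^F$ are non-empty, closed, convex and $L$-invariant, and they form a filtering family with empty intersection. So $L$ does not act minimally. The projections of $o$ to these sets leave every ball, and each $\fhi\in L$ moves them by at most $d(\fhi o,o)$. They therefore accumulate at a point of $\bd X$ fixed by $L$.
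\end{proof}

\end{document}
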